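# The knot Floer homology of Montesinos knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the bigraded knot Floer homology $\widehat{HFK}$, over $\mathbb F_2$, of every Montesinos knot. It is a finite sum of coefficients of traces of products of $2\times2$ matrices, one matrix for each rational tangle. As a consequence we classify the Montesinos knots with thin knot Floer homology.

## 1. Introduction

Goda, Matsuda and Morifuji [GMM] computed $\widehat{HFK}$ of the pretzel knots $P(-2,m,n)$. All three-strand pretzel knots have since been computed, by Ozsváth–Szabó [OS2], Eftekhary [E], Waite [W] and Varvarezos [V]. A description for general pretzel knots was announced in the abstract [GL], but I know of no published account.

For Montesinos knots, $\widehat{HFK}$ lies on at most two diagonals [SS]. The quasi-alternating ones are classified [I] and are thin [MO], and the L-space ones are classified [BM]. To my knowledge no general formula was known, even for three rational tangles.

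We compute $\widehat{HFK}$ for any number of arbitrary rational tangles. The main tool is Zibrowius's immersed curve invariant [Z1, Z2]. Unlike [GMM], we work over $\mathbb F_2$ and do not compute $\tau$.

### 1.1 The formula

Write rationals as $s=\beta/\alpha$ in lowest terms with $\alpha>0$. Call $s$ *odd* or *even* according to the parity of $\alpha$. A *half-integer* is an element of $\mathbb Z+\frac12$.

Let $Q_s$ be the rational tangle of slope $s$, where $Q_1$ is a positive crossing when both strands run from left to right. Let $K=M(s_1,\dots,s_n)$ be the numerator closure of $Q_{s_1}+\dots+Q_{s_n}$, and assume that it is a knot. At most one $s_i$ is even, and after a cyclic permutation only $s_1$ can be. Put $V=t^{1/2}+t^{-1/2}$.

**Weights.** Give the regions of the diagram their Alexander numbering. Let $\omega_a,\omega_c$ be the numbers of the top and bottom regions, and $\omega_{i-1},\omega_i$ those to the left and right of $Q_{s_i}$. We may normalise as follows.

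* **Case I** ($s_1$ even): $\omega_a=\omega_c=0$ and $\omega_i=\pm1$. Put $[j]=j$.
* **Case II** (all $s_i$ odd): $\omega_a=1$, $\omega_c=-1$ and $\omega_i=0$. Put $[j]=(t^j-t^{-j})/(t-t^{-1})$.

For the $i$th tangle put $\omega_b=\omega_{i-1}$ and $\omega_d=\omega_i$.

**Matrices.** In the $(X,Y)$-plane, call the square $[i,i+1]\times[j,j+1]$ *front* if $i+j$ is even and *back* otherwise. Label the grid lines $a$ ($Y$ odd), $b$ ($X$ even), $c$ ($Y$ even) and $d$ ($X$ odd).

A *grading* of a curve is a function $g$ on it that is constant between grid crossings and increases by the weight of the grid line on passing from front to back. At a crossing, $g$ is the mean of the two adjacent values.

Grade the line $Y=sX+\frac1{2\alpha}$. The vertical grid lines cut the period $0\le X\le2\alpha$ into *segments*. For a segment, let $k$ be the signed number of horizontal lines that it crosses, and let $m$ be the mean of $g$ at its two ends. *Normalise* $g$ by $\sum m=0$.

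Let $P(s)$ be the $2\times2$ matrix, indexed by (front, back), to which each segment contributes $t^mu^k$. The row is the colour of the segment next to its $b$-end, and the column is its colour next to its $d$-end.

**Digits.** Put $E(s)=s/(1+2|s|)$. If $s$ is not a half-integer, write uniquely
$$s=e(s)+E(s'),\qquad e(s)\in\mathbb Z .$$
For a half-integer put $e(s)=s$. Set $s^{(0)}=s$ and $s^{(w+1)}=(s^{(w)})'$. In passing from level $w$ to level $w+1$, multiply $\omega_i$ by $(-1)^{e(s_1^{(w)})+\dots+e(s_i^{(w)})}$.

Let $L$ be the first level at which $\sum_ie(s_i^{(L)})\ne0$, and let $\varepsilon$ be the sign of this sum. Such a level exists. In Case I the even entry eventually becomes a half-integer. In Case II all entries eventually become $0$, and the sum of all digits has the parity of $\sum\beta_i$, which is odd.

**Diagonals.** Let $\delta=A-M$ be the Alexander grading minus the Maslov grading, and let $\eta$ be the sign of $\sum s_i$. Define $\delta_\pm$ by $\delta_-=\delta_++1$ and $\delta_\eta=-\sigma(K)/2$, where the positive trefoil has $\sigma=-2$.

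**Theorem 1.** *The group $\widehat{HFK}(K;\mathbb F_2)$ is supported on the diagonals $\delta_\pm$. Their Poincaré polynomials $H_\pm(t)$ in the Alexander grading are given by*
$$H_{-\varepsilon}(t)=V\sum_{w=0}^{L}\sum_{j\ge1}[j]\;\operatorname{coef}_{u^{-2\varepsilon j}}\operatorname{Tr}\big(P(s_1^{(w)})\cdots P(s_n^{(w)})\big)$$
*and $H_+(t)-H_-(t)=(-1)^{\delta_+}\Delta_K(-t)$.*

The new part is the displayed formula. For $\beta=k\alpha+\nu$ with $0\le\nu<\alpha$, put $p(\beta/\alpha)=(\alpha-\nu)u^k+\nu u^{k+1}$.

**Corollary 2.** *We have*
$$\dim\widehat{HFK}(K)=\varepsilon\,\alpha_1\cdots\alpha_n\sum_i s_i+8\sum_{w=0}^L\sum_{j\ge1}j\operatorname{coef}_{u^{-2\varepsilon j}}\prod_ip(s_i^{(w)}).$$
*The knot $K$ is thin if and only if $\sum_i\lfloor\varepsilon s_i^{(w)}\rfloor\ge-1$ for all $w\le L$.*

### 1.2 Examples

For odd $m>0$ and Case I weights $(\omega_b,\omega_d)=(1,-1)$,
$$P(1/m)=\begin{pmatrix}\{m-1\}&t^{-(m-1)/2}u\\ t^{(m-1)/2}u&\{m-1\}\end{pmatrix},\qquad\{k\}=\frac{t^{k/2}-t^{-k/2}}{t^{1/2}-t^{-1/2}}.\tag{1}$$
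Negating the slope inverts $u$, and negating the weights inverts $t$.

For $M(-\frac12,\frac1m,\frac1n)$ with $m,n\geq3$ odd, we have $L=0$ and $\varepsilon=-$. With $G=(m+n)/2$ the theorem gives $H_+=t^G+t^{G-1}+t^{1-G}+t^{-G}$, as in [GMM].

The mutants $M(-\frac12,\frac13,-\frac13,\frac13)$ and $M(-\frac12,\frac13,\frac13,-\frac13)$ have $H_+=2V^2$ and $H_+=(t^2+t^{-2})V^2$ respectively.

### 1.3 Outline

We isolate a few formal properties of the curves of Montesinos tangles. They determine the simplest components of these curves. After those components are removed and $E$ is undone, the remaining curves have the same formal properties, so the argument repeats. Section 3 does this without gradings, and Section 4 adds them.

## 2. Curves

### 2.1 Background

The four-punctured sphere is the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the half-turns about lattice points. We use two kinds of closed curves on it.

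* The *rational* curve $r(s)$ lifts to a line of slope $s$. Put $v(r(s))=(\beta,\alpha)$.
* The *special* curves $S_k^\pm(s)$, $k\ge1$, follow a line of slope $s$ through lattice points, passing alternately above $2k$ and below $2k$ of them. The sign distinguishes the two classes of such lines. Put $v(S_k^\pm(s))=2k(\beta,\alpha)$.

For an integer $j$ write $S^\pm(j)=S^\pm_1(j)$, where $+$ refers to the line through $(0,1)$. Put $S(j)=S^+(j)+S^-(j)$. Write $v(x)=(\beta(x),\alpha(x))$ and extend additively.

We grade curves using the weights of Case I, those of Case II, or all weights zero (the ungraded case). In Case I we also allow $t^{\omega_b}=t_0^{\pm1}$ and $t^{\omega_d}=t^{\pm1}$ to be independent variables. Monomial coefficients denote grading shifts. The curves $r(s)$ and $S^\pm(j)$ are normalised by $\sum m=0$.

For graded curves with the same weights, put
$$(x,z)=\sum_{x\cap z}t^{g_x-g_z}.$$
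Here the curves are in minimal position, except that two copies of one special curve have the usual two extra intersection points between parallel lifts. Put $\langle x,z\rangle=\frac12(x,z)|_{t=t_0=1}$.

An oriented four-ended tangle $T$ without closed components has a relatively graded multicurve $\operatorname{HFT}(T)$. The function $g$ records its Alexander grading. We count a local system of rank $r$ as $r$ copies of the curve, and use the following results.

**(F1)** [Z2, Theorems 0.5 and 0.10; Z1, Observation 6.1] Every component is rational or special. Ungraded, $S_k^+(s)$ and $S_k^-(s)$ occur equally often. If $r(s)$ occurs, then $Q_s$ connects its ends as $T$ does. Also, $\operatorname{HFT}(Q_s)=r(s)$, and $\operatorname{HFT}$ commutes with the mapping class group action [Z2].

**(F2)** [Z1, Theorem 5.9] Glue $T$ to the mirror of $T'$. The Floer homology of the two multicurves is $\widehat{HFK}\otimes V$ if the result is a knot, and $\widehat{HFL}$ if it is a two-component link, up to an overall grading shift. Here $V$ lies in a single $\delta$-grading. Each pair of components contributes $(x,z)$, except that a pair of rational curves of equal slope contributes dimension at most $2$. We call the latter a *parallel pair*.

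**(F3)** [LMZ, §3.5; KWZ] Draw curves of finite slope as graphs over the $X$-axis. Each component has a constant $\delta$-grading at its vertical crossings. The $\delta$-grading of an intersection is the difference of these constants plus one of two consecutive values, according to which curve is steeper there.

We also use that $\dim\widehat{HFL}$ is invariant under mutation [Z2, Theorem 0.1].

**Lemma 3.** *For components $x,z$ we have $\langle x,z\rangle=|v(x)\wedge v(z)|$, except that $\langle S_k^\pm(s),S_l^\pm(s)\rangle=4\min(k,l)$ when the signs agree.*

*Proof.* For different slopes, count on the torus $\mathbb R^2/2\mathbb Z^2$, where all intersections have the same sign. Curves of equal slope are disjoint unless they are special and follow the same line.

In that case let $k\le l$ and draw $S_k^\pm$ much closer to the line. Each of its $4k$ lifts along the line meets a lift of $S_l^\pm$ twice per period, where the latter changes side. There is no bigon unless the lifts are parallel. ∎

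### 2.2 Operations

For any graded curve of finite slope, define $P(x)$ by segments as in §1.1. Put $p(x)=\frac12\sum u^k$, summed over segments. Let $a(x),\dots,d(x)$ be the sums of $t^g$ over the crossings with the four arcs. Put $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $U=uJ$.

**Symmetries.** Let $\iota$ negate $g$ and translate by $(0,1)$ in Case I, or by $(1,0)$ in Case II. In Case II, let $\rho$ translate by $(0,1)$ and keep $g$. These maps fix $r(s)$. The pairing of two $\iota$-invariant multicurves is *symmetric*, meaning invariant under inverting the variables.

**Shear.** The map $(X,Y)\mapsto(X,Y+X)$ sends $x$ to a curve $xU$ with $P(xU)=P(x)U$. It adds $1$ to slopes, negates $\omega_d$ and preserves the pairing. The analogous shear fixing $X=1$ multiplies $P$ by $U$ on the left.

**Expansion.** Replace each crossing of $x$ with a horizontal line by a slanted piece of horizontal length two, running close to that line. On the sphere, the rest of the curve is thereby translated by $(1,0)$. Call the result $Ex$.

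To grade $Ex$, add $(\omega_b+\omega_d)/2$ to $g$ on the former front pieces and subtract it on the former back pieces. This extends over the new pieces to a grading with the same weights. The operation commutes with $\iota$ and $\rho$.

On curves of nonzero slope, $E$ is a horizontal shear changing the slope $s$ to $E(s)$. Moreover $Er(0)=r(0)$ and $ES_k^\pm(0)=S_{k+1}^\pm(0)$. So every rational or special curve of finite slope is of exactly one of three kinds: $(Ex)U^e$, or $S^\pm(j)$, or a curve of half-integer slope.

Counting segments gives
$$p(S(j))=u^{j-1}(1+u)^2,\qquad p(Ex)\equiv\alpha(x)+\beta(x)(1+u)\pmod{(1+u)^2}.\tag2$$
Put $\kappa_j=r(j-\frac12)+r(j+\frac12)-S(j)$. Then $p(\kappa_j)=0$, and Lemma 3 gives, for a component $z$,
$$\langle z,\kappa_j\rangle=\begin{cases}2\alpha(x)&\text{if }z=(Ex)U^j,\\0&\text{otherwise.}\end{cases}\tag3$$

**Short curves and width.** Call the curves $S^\pm(j)$, and $r(h)$ for half-integers $h$, *short*. In Case I, a segment of a short curve has $g=\pm\omega_b/2\pm\omega_d/2$, with a minus sign for each front end. Hence
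$$P(x)=D(\omega_b)P^0(x)D(\omega_d),\qquad D(\omega)=\operatorname{diag}(t^{-\omega/4},t^{\omega/4}),$$
where
$$P^0(r(\tfrac12))=\begin{pmatrix}1&u\\u&1\end{pmatrix},\qquad P^0(S^\pm(0))=\begin{pmatrix}1&u^{\pm1}\\u^{\mp1}&1\end{pmatrix}.\tag4$$
In Case II, $P(S(0))=V+U+U^{-1}$.

Special curves and even rational curves can be graded with $\omega_b=1$ and the other weights zero. This is their $t_0$-grading. Call $\max g-\min g$ the *width*. It is at least $1$ and is invariant under shear.

Each value of this grading on a segment is attained at a $d$-crossing, and so on both colours. Therefore $E$ extends the range of $g$ by $\frac12$ at each end. One member of each special pair of half-integer slope crosses $b$ twice in succession in the same direction, and so has width at least $2$. Thus a multicurve with paired special components, all of whose components have width $1$, consists of short curves.

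### 2.3 A trace form

Put $B^\dagger=JB^T(t_0^{-1},t^{-1},u^{-1})J$, and define
$$W=\prod_{e=b,d}\big(t^{(\omega_e-\omega_a)/2}+t^{(\omega_a-\omega_e)/2}\big),\qquad \Theta(A,B)=W\sum_{j\in\mathbb Z}[\,|j|\,]\operatorname{coef}_{u^{2j}}\operatorname{Tr}(AB^\dagger).$$
So $\Theta$ pairs segments whose colours are opposite at both ends. It is invariant under shear. In one variable, $W=V^2$.

**Lemma 4.**

1. $(Ex,Ez)=(x,z)+\Theta(P(Ex),P(Ez))$.
2. $(x,S)=\Theta(P(x),P(S))$, *where $S=S^\pm(j)$ in Case I and $S=S(j)$ in Case II.*

*Both statements also hold ungraded.*

*Proof.* (1) Put $x,z$ in minimal position, with no intersections near horizontal grid lines. These intersections persist after expansion, with the same gradings.

New intersections come from a rising piece of one curve and a falling piece of the other along the same arc. Each such pair gives four. Suppose $Ex$ rises and $Ez$ falls across $a$, with gradings $g,g'$ at the crossings. The four new gradings are
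$$g-g'+\{0,\ \omega_a-\omega_d,\ \omega_b-\omega_a,\ \omega_b-\omega_d\}.$$
The two segments containing these crossings have $m-m'=g-g'+(\omega_b-\omega_d)/2$. So the new points contribute $Wt^{m-m'}$. The other configurations are symmetric to this one.

All segments of $Ex$ and $Ez$ have $|k|\le1$, so these contributions are exactly the terms of $\Theta$. The total number of points agrees with Lemma 3, so the position is minimal.

(2) Shear so that $j=0$. Draw $S^+(0)$ as four strands parallel to $a$, joined near the punctures. The number of intersections with $x$ agrees with Lemma 3, and we get
$$(x,S^+(0))=W\,a(x),\qquad (x,S^-(0))=W\,c(x).\tag5$$
We compare (5) with $\Theta$ one segment of $x$ at a time.

In Case I, $g$ is constant along the segment. By (4) it equals $m-m'$, where $m'$ belongs to the oppositely coloured segment of $S^+(0)$. If that segment has rise $k'$, then the segment of $x$ crosses $a$ exactly $|k-k'|/2$ times. The same holds for $S^-(0)$ and $c$.

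In Case II, the segment contributes $t^m\{|k|\}$ to $a(x)+c(x)$. Now $\{|k|\}$ equals $V[\,|k|/2\,]$ for even $k$, and $[\,|k+1|/2\,]+[\,|k-1|/2\,]$ for odd $k$. This is its contribution to $\Theta/W$. ∎

We often use *specialisation*: a homogeneous linear system with Laurent polynomial coefficients has only the zero solution if this is so after setting some variables equal to $1$.

**Lemma 5.**

1. *Let $y$ be odd, and give $-y$ the weights of $y$ with left and right exchanged. Then $\Theta(AP(y),B)=\Theta(A,BP(-y))$.*
2. *Let $A$ have $u$-even diagonal entries and $u$-odd off-diagonal entries. In Case II, assume it is a Laurent polynomial in $U$. If $\Theta(A,P(S))=0$ for all $S$ in Lemma 4(2), then $A=0$.*

*Proof.* (1) The reflection $X\mapsto1-X$ gives $P(-y)^\dagger=JP(y)(t^{-1},u)J$. This equals $P(y)$, by $\iota$ in Case I, and by $\iota$ and $\rho$ in Case II.

(2) Specialise to $t=t_0=1$. Let $A_k^0,A_k^1$ be the coefficients of $u^k$ in the two rows. Pairing with $S(j)$ gives $\sum_k(A^0_k+A^1_k)|k-j|=0$ for all $j$. So $A^0_k+A^1_k=0$, which settles Case II. In Case I, pairing with $S^+(j)-S^-(j)$ gives
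$$\sum_{k-j\text{ odd}}(A_k^0-A_k^1)\operatorname{sgn}(k-j)=0.$$
Comparing $j-1$ with $j+1$ gives $A_j^0=A^1_j$. ∎

## 3. The ungraded curves

An *entry* is a rational number carrying a *label* in a fixed abelian group. Labels will remember digits already removed. Negating an entry negates its label.

A *list* $\mathbf s=(s_1,\dots,s_n)$ is a nonempty sequence of entries of which only the first may be even. The list is even or odd as $s_1$ is, and its label is the sum of the labels. Put
$$v(\mathbf s)=\alpha_1\cdots\alpha_n\cdot\Big(\sum s_i,\,1\Big),\qquad e(\mathbf s)=\sum e(s_i).$$
The *type* of $\mathbf s$ is $v(\mathbf s)\bmod2$.

A *system* assigns to each list a multicurve $\gamma(\mathbf s)$, made of rational curves and special pairs of finite slope, such that the following hold.

**(A1)** $\gamma(s)=r(s)$ and $v(\gamma(\mathbf s))=v(\mathbf s)$. Each rational component $x$ has $v(x)\equiv v(\mathbf s)\bmod2$.

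**(A2)** If $s_1$ is even, no component has greater width than $r(s_1)$.

**(A3)** There is a permutation-invariant function $f$ on tuples of total label zero with at most two even entries, with the following property. For lists $\mathbf s,\mathbf q$ of equal label,
$$0\le f(\mathbf s,-\mathbf q)-\langle\gamma(\mathbf s),\gamma(\mathbf q)\rangle\le\#\{\text{parallel pairs}\}.$$

**Lemma 6.** *With trivial labels, $\gamma_0(\mathbf s)=\operatorname{HFT}(Q_{s_1}+\dots+Q_{s_n})$ is a system.*

*Proof.* For $|l|$ large and of suitable parity, $M(\mathbf s,-l)$ is an alternating knot. So $\sum_x|v(x)\wedge(l,1)|=|v(\mathbf s)\wedge(l,1)|$, where $x$ runs over the components. Comparing the two signs of $l$ shows that no component has slope $\infty$ and that $v(\gamma_0(\mathbf s))=v(\mathbf s)$. The rest of (A1) is (F1).

For even $s_1$, the two-variable pairing with $r(\infty)$ is $V\,d(\gamma_0(\mathbf s))$. It computes $\widehat{HFL}$ of the denominator closure. That link is the denominator closure of $Q_{s_1}$ with knots summed onto its right-hand component. By the Künneth formula, the $t_0$-gradings of $\gamma_0(\mathbf s)$ and $r(s_1)$ have ranges of equal length. This gives (A2).

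For (A3), let $f$ be $\dim\widehat{HFK}$ of the Montesinos knot, or $\frac12\dim\widehat{HFL}$ of the two-component link. Apply (F2) and mutation invariance. ∎

**Proposition 7.** *In any system, $p(\gamma(\mathbf s))=\prod p(s_i)$. Moreover, for some integers $m_j\ge0$ depending on $\mathbf s$:*

1. *If $s_1$ is a half-integer, then $\gamma(\mathbf s)=\big(\prod_{i\ge2}\alpha(s_i')\big)\,r(e(\mathbf s))+\sum m_jS(j)$.*
2. *Otherwise $\gamma(\mathbf s)=(E\gamma'(\mathbf s'))U^{e(\mathbf s)}+\sum m_jS(j)$. Here $\gamma'$ is again a system, in which $s_i'$ is labelled by the pair (label of $s_i$, $e(s_i)$).*

*Proof.* Below, $h$ is a half-integer, $y$ is odd and $l$ is an integer. Test entries are given whichever label (A3) requires. When we normalise entries, the other cases follow by shearing and reflecting all the curves in the argument. By (A2), a list beginning with a half-integer has only short components.

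**Step 1: two entries.** We claim that, for $y=e+\beta/\alpha$ with $e\in\mathbb Z$ and $|\beta/\alpha|<\frac12$,
$$\gamma(h,y)=(\alpha-2|\beta|)\,r(h+e)+|\beta|\,S(h+e+\tfrac12\operatorname{sgn}\beta).\tag6$$
For $y=l$ this follows from (A1), because a special pair has $\alpha\ge4$.

In general, take $h=\frac12$ and $0\le y<\frac12$. For odd $q$, (A3) gives
$$\langle\gamma(h,y),r(q)\rangle=\langle\gamma(h,-q),r(-y)\rangle.\tag7$$
For $q=0,1$ the right side is $|v(h,y)\wedge(q,1)|$. Equality in the triangle inequality forces all slopes of $\gamma(h,y)$ into $[0,1]$. So its components are among $S(0)$, $r(\frac12)$ and $S(1)$.

The curve $\gamma(h,-q)$ has slopes in $\frac12\mathbb Z$, so (7) is linear in $(\beta,\alpha)$ for $0\le y<\frac12$. Hence the three multiplicities are linear too, and
$$\gamma(h,y)=(\alpha-2\beta)r(\tfrac12)+\beta Z$$
for a fixed $Z$ with $v(Z)=(4,4)$. Letting $y\to\frac12$ shows that $Z$ has nonnegative coefficients. So $Z=S(1)$, which proves (6).

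**Step 2: lists beginning with a half-integer.** By (6), the curves of such lists with a given label span the group $\mathcal I$ generated by the $r(h)$ and $S(j)$. An element of $\mathcal I$ is determined by its pairings with odd rational curves. For odd $q$ we have
$$\langle\gamma(\mathbf s,y),r(q)\rangle=\langle\gamma(\mathbf s),\gamma(q,-y)\rangle .$$
So $\gamma(\mathbf s)\mapsto\gamma(\mathbf s,y)$ extends to a linear map $\mu_y:\mathcal I\to\mathcal I$. We claim that
$$\mu_yS(j)=\sum_k\operatorname{coef}_{u^k}p(y)\cdot S(j+k).\tag8$$

Take $j=0$ and $0\le y=\beta/\alpha<\frac12$. By (6),
$$Z:=\mu_yS(0)=\gamma(-\tfrac12,\tfrac13,y)-\gamma(-\tfrac12,y)=\gamma(\tfrac12,-\tfrac13,y)-\gamma(\tfrac12,y).$$
The two subtracted curves have no common component, so $Z$ has nonnegative coefficients. By (A3) and (6),
$$\langle Z,r(l)\rangle=\langle\gamma(-\tfrac12,-l,\tfrac13)-\gamma(-\tfrac12,-l),r(-y)\rangle=\langle S(-l),r(-y)\rangle=4|\beta-l\alpha|.$$
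Since $v(Z)=4(\beta,\alpha)$, the slopes of $Z$ lie in $[0,1]$. Therefore
$$Z=(\alpha-\beta-\theta)S(0)+4\theta\,r(\tfrac12)+(\beta-\theta)S(1)\qquad\text{for some }\theta\ge0.$$

Now split the tuple $(-\frac12,\frac13,y,-\frac12)$ in two ways:
$$\langle\gamma(-\tfrac12,\tfrac13),\gamma(\tfrac12,-y)\rangle=8\alpha-4\beta,\qquad\langle\gamma(-\tfrac12,\tfrac13,y),r(\tfrac12)\rangle=8\alpha-4\beta-8\theta.$$
The first splitting has no parallel pairs and the second has $4\theta$. So (A3) gives $8\theta\le4\theta$, and $\theta=0$. This proves (8).

Equations (6) and (8) give part (1). They also give $p(\mu_yx)=p(x)p(y)$ on $\mathcal I$.

**Step 3: other lists have no component of half-integer slope.** Fix the labels of a tuple. Call the tuple *knot-like* if it has at most one even entry and the first coordinate of its vector $v$ is odd. For such a tuple and each $i$, (A1) and (A3) give
$$f=\langle\gamma(\text{the other entries}),r(-s_i)\rangle.$$

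So, for a fixed choice of the types of the entries, $f/\prod\alpha_i$ is separately convex on a dense product set. It is therefore locally Lipschitz and extends continuously. Two choices differing in one position have the same extension, by the last formula. Any two knot-like choices are joined by such changes.

We obtain one continuous function $F$ of vectors in the upper half-plane, sublinear in each vector. For every list $\mathbf s$ and every real $q$,
$$F(v(s_1),\dots,v(s_n),(-q,1))=\sum_{x\subset\gamma(\mathbf s)}|\beta(x)-q\alpha(x)|.$$

Fix $h$. Write $\phi(q)=F(v_1,\dots,v_n,(-q,1))$ and set
$$N(v_1,\dots,v_n)=\lim_{\epsilon\to0^+}\frac{\phi(h+\epsilon)+\phi(h-\epsilon)-2\phi(h)}{4\epsilon}\ \ge0.$$
On a list, $N$ counts each $r(h)$ once and each pair $S_k^+(h)+S_k^-(h)$ exactly $4k$ times. So $N\in4\mathbb Z$ on odd lists.

Call an interval between consecutive points of $\frac12\mathbb Z$ a *cell*. By (A2) and continuity, $\phi(h)$ is linear in each $v_i$ on the cone over a cell. So $N$ is sublinear in each $v_i$ on these cones.

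First let all entries have the form $e_i+E(j_i)$ with $e_i,j_i\in\mathbb Z$. If every $j_i=0$, then $\alpha(\gamma(\mathbf s))=1$ and $N=0$. Increasing one $|j_i|$ by $1$ adds $v(e_i\pm\frac12)$ to $v_i$. If $v_i$ is replaced by that vector, then $N\le1$ by part (1). So each increase raises $N$ by at most $1$. Since $N\in4\mathbb Z$, it remains $0$.

The vector of any entry that is not a half-integer is a nonnegative combination of two vectors $v(e+E(j))$ over one cell. So $N=0$ on all lists without a half-integer.

**Step 4: the form of the curve.** Let $\mathbf s$ contain no half-integer. By Step 3 there are no parallel pairs with elements of $\mathcal I$, so
$$\langle\gamma(\mathbf s,y),x\rangle=\langle\gamma(\mathbf s),\mu_{-y}x\rangle\qquad(x\in\mathcal I).$$
By (5), $\langle z,S(j)\rangle=4\sum_k|k-j|\operatorname{coef}_{u^k}p(z)$. Taking $x=S(j)$ and using (8) therefore gives $p(\gamma(\mathbf s,y))=p(\gamma(\mathbf s))p(y)$.

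Next, $\mu_{-y}\kappa_j=\alpha(y')\kappa_{j-e(y)}$, since both sides have the same rational part and $p=0$. By induction, $\langle\gamma(\mathbf s),\kappa_j\rangle=0$ for $j\ne e(\mathbf s)$. Now (3) and Step 3 give the decomposition in part (2).

**Step 5: $\gamma'$ is a system.** Reduce $p(\gamma(\mathbf s))=\prod p(s_i)$ modulo $(1+u)^2$. By (2) this gives $v(\gamma'(\mathbf s'))=v(\mathbf s')$. The rest of (A1) holds because $E$ preserves $v\bmod2$. Property (A2) holds because $E$ raises width by $1$.

An ungraded multicurve with paired special components has $P=p(U)$. If $e(\mathbf s)=e(\mathbf q)$, Lemma 4 thus gives
$$\langle\gamma(\mathbf s),\gamma(\mathbf q)\rangle=\langle\gamma'(\mathbf s'),\gamma'(\mathbf q')\rangle+\sum_{k\text{ even}}2|k|\operatorname{coef}_{u^k}\prod p(s_i)\prod p(-q_i).$$
The last term is a permutation-invariant function of $(\mathbf s,-\mathbf q)$. Subtract it from $f$ to define $f'$. Parallel pairs correspond under $E$, so (A3) holds. ∎

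Iterating gives systems $\gamma_0,\gamma_1,\dots$. Every odd list eventually becomes $(0,\dots,0)$, whose curve is $r(0)$. So the curve of an odd list has only odd slopes and exactly one rational component.

If an odd list has at most one non-integer entry, then $p$ has at most two terms at every level. No $S(j)$ can then occur, and
$$\gamma_w(\mathbf s)=r\Big(\sum s_i\Big).\tag9$$

## 4. Alexander gradings

Lists now carry weights of Case I or Case II. In Case I we require $\omega_i=(-1)^{\beta_i}\omega_{i-1}$ for each odd entry. Odd lists may carry either kind of weights. Even lists carry two-variable Case I weights, and we specialise $t_0=t^{\pm1}$ when pairing them with odd lists.

A grading of $\gamma_w$ induces one of $\gamma_{w+1}$ through Proposition 7(2), with the weights changed as in §1.1.

**Proposition 8.** *The absolute gradings of $\gamma_0$ can be chosen so that $P(\gamma_w(\mathbf s))=P(s_1)\cdots P(s_n)$ for all $w$ and $\mathbf s$.*

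We prove this together with three further properties of $\gamma=\gamma_w$.

**(G1)** Let $y$ be odd, and let $(\mathbf s,y)$ and $\mathbf q$ have equal labels and equal outer weights. Then
$$(\gamma(\mathbf s,y),\gamma(\mathbf q))=(\gamma(\mathbf s),\gamma(\mathbf q,-y)),$$
provided that their types differ, or that both are even and neither side has a parallel pair.

**(G2)** $\gamma(s)=r(s)$, and (9) holds with the normalised grading.

**(G3)** For even $s_1$, the $t_0$-gradings of $\gamma(\mathbf s)$ lie within the range of those of $r(s_1)$.

### 4.1 Level zero

A sum of rational tangles is invariant under the half-turn about the horizontal axis.

In Case I this half-turn reverses the orientation. So we can choose the grading of $\gamma_0$ to be $\iota$-invariant, and then all pairings are symmetric.

In Case II it preserves the orientation, so $\gamma_0$ is $\rho$-invariant. The same is then true of every $\gamma_w$. Write $\gamma_0(\mathbf s)=\sum t^{a_x}x$, where each $x$ is a rational curve or a special pair, graded to be invariant under $\iota$ and $\rho$.

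For large $l$ of the parity that gives a knot, (F2) shows that $(\gamma_0(\mathbf s),r(l))$ is symmetric about its mean exponent. That mean is
$$\frac{\sum a_x(l\alpha(x)-\beta(x))}{\sum(l\alpha(x)-\beta(x))}.$$
As centres of symmetry, these numbers lie in a discrete set. They converge, so they are eventually constant. Shift the grading to make the constant zero. Then $\sum a_xv(x)=0$.

These closures are alternating, so all components of $\gamma_0(\mathbf s)$ have the same constant in (F3). This holds in Case I too.

Suppose two Case II curves glue to a knot, and count their intersections with sign $(-1)^\delta$. By (F3), up to a global sign, a pair $x,z$ contributes $t^{a_x-a_z}$ times a symmetric polynomial with value $2v(x)\wedge v(z)$ at $t=1$. The total has nonzero value at $t=1$. Its derivative there vanishes, because $\sum a_xv(x)=\sum a_zv(z)=0$. So the Alexander shift in (F2) is zero.

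In both cases, the two sides of (G1) are now the symmetric Poincaré polynomial of the same link. So (G1) holds at level zero. Property (G2) is clear from the normalisations. Property (G3) follows from $\iota$-invariance and the proof of Lemma 6.

### 4.2 Passing to the next level

Assume (G1)–(G3) and the product formula at level $w$. When $e(\mathbf s)=e(\mathbf q)$, Lemma 4 gives
$$(\gamma_w(\mathbf s),\gamma_w(\mathbf q))=(\gamma_{w+1}(\mathbf s'),\gamma_{w+1}(\mathbf q'))+\Theta\Big(\prod P(s_i),\prod P(q_i)\Big).$$
With Lemma 5(1), this proves (G1) at level $w+1$. Property (G3) persists because $E$ extends every $t_0$-range by $\frac12$ at each end.

The first part of (G2) persists because $E$ and $U$ preserve normalised rational curves. For the second, suppose $\gamma_{w+1}(\mathbf s')=t^ar(s)$. Then $\gamma_w(\mathbf s)$ is $t^ar(e(\mathbf s)+E(s))$ plus a combination of the $S^\pm(j)$.

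Sum the entries of $P$ at $u=-1$. The special terms vanish to second order at $t=1$, by the matrices in §2.2. The product $\prod P(s_i)$ gives a symmetric polynomial. So does the normalised rational curve, and its value at $t=1$ is nonzero by (2). Differentiating at $t=1$ gives $a=0$.

It remains to deduce the product formula at a given level from (G1)–(G3).

### 4.3 Case I

**Step 1: multiplying short curves.** For $0\le y<\frac12$, write
$$D(\omega_b)P(y)D(\omega_d)^{-1}=\begin{pmatrix}p_0&p_1u\\\tilde p_1u&\tilde p_0\end{pmatrix}.$$
This matrix weights each segment by the grading of its $d$-end. Each $d$-crossing has a front side and a back side, so $p_0+\tilde p_1=p_1+\tilde p_0$. Define
$$\begin{aligned}
r(\tfrac12)*y&=(p_0-p_1)\,r(\tfrac12)+\tilde p_1S^+(1)+p_1S^-(1),\\
S^+(0)*y&=p_0S^+(0)+\tilde p_1S^+(1),\\
S^-(0)*y&=\tilde p_0S^-(0)+p_1S^-(1).
\end{aligned}\tag{10}$$
Extend this to all short $x$ and odd $y$ by shears and reflection. By (4), $P(x*y)=P(x)P(y)$.

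The coefficients in (10) do not involve $t_0$. By (G3), neither do those of $\gamma(\mathbf s)$ when $s_1$ is a half-integer.

**Step 2: $\gamma(h,y)=r(h)*y$.** We first work in one variable. If $x$ has positive slope and $z$ is rational of nonpositive slope, then
$$(x,z)=V\big(a(x)\overline{b(z)}+d(x)\overline{c(z)}\big),\tag{11}$$
where the bar inverts $t$.

To see this, place the vertical crossings of $x$ near the $c$-lines and those of $z$ near the $a$-lines. In the strip $0\le X\le1$, let $x$ climb only in the left half and $z$ descend only in the right half. The two halves give the two terms, and the count is minimal by Lemma 3.

For $z=r(-y)$ with $y\geq0$ odd, (11) becomes
$$(x,r(-y))=V\big(a(x)b(y)+d(x)a(y)\big).$$
Here we used $\iota$, and the fact that $b(y)=d(y)=(r(y),r(\infty))/V$.

Multiplying matrices concatenates segments. The grading of a concatenation is the grading of either segment plus that of the adjoining endpoint of the other. Hence $a(x*y)=a(x)b(y)+d(x)a(y)$ when all segments have $k\ge0$.

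Now take $h=\frac12$ and $0\le y<\frac12$. By (6),
$$Z:=\gamma(h,y)-r(h)*y=C\,r(\tfrac12)+B^+S^+(1)+B^-S^-(1),$$
with coefficients independent of $t_0$. For each $l\ge0$, specialise $t_0=t^{\pm1}$ so that $r(-l)$ has the weights of $Z$. By (G1), (G2) and the identities above,
$$(\gamma(h,y),r(-l))=(r(h),r(-l-y))=V\,a\big((r(h)*y)U^l\big).$$
The left side is $V\,a(\gamma(h,y)U^l)$ by (11). So $a(ZU^l)=0$.

The curve $ZU^l$ has $\omega_b=\omega_d=\pm1$. For these weights and $j\ge1$, (4) gives
$$a(S^\pm(2j))=jV^2,\qquad a(r(2j-\tfrac12))=jV^2-1,\qquad a(S^\pm(1))=1+t^{\mp\omega_d}.$$
The cases $l=1,3$ give $C=0$ and $B^++B^-=0$. The case $l=0$ then gives $Z=0$.

**Step 3: two separation statements.** Let $\mathcal I$ now be the span of the short curves over $\mathbb Q(t^{1/4})$. We claim that $Z\in\mathcal I$ vanishes in either of these situations:

* $(Z,r(q))=0$ for all even $q$ that are not half-integers;
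* $Z$ has no rational part, and $(Z,r(q))=0$ for all half-integers $q$.

Specialise to $t=1$. Setting also $t_0=1$, Lemma 3 shows in both situations that $Z=\sum B_j(S^+(j)-S^-(j))$.

Keep $t_0$ again. Along an even rational curve $x$, telescope $t^g$ over each passage through a row $2i<Y<2i+1$. The curve crosses each level of $g$ equally often in both directions, so
$$a(x)-c(x)=\pm\tfrac12\big(t^{-\omega_b/2}-t^{\omega_b/2}\big)b(x),$$
where the sign is that of the slope. Shearing preserves $b(x)$. By (5), the pairing $(S^+(j)-S^-(j),r(q))$ is therefore $\operatorname{sgn}(q-j)$ times a nonzero polynomial independent of $j$. Thus $\sum_jB_j\operatorname{sgn}(q-j)=0$ for all the allowed $q$, and $Z=0$.

**Step 4: lists beginning with a half-integer.** Fix a label and outer weights. By Step 2, (10) and (1), each $S^\pm(j)$ is a linear combination of
$$r(j-\tfrac12),\qquad\gamma(j-\tfrac12,\tfrac13),\qquad\gamma(j-\tfrac12,\tfrac15).$$
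It is also a combination of the analogous curves for $j+\frac12$, $-\frac13$ and $-\frac15$. So the curves of these lists span $\mathcal I$.

Apply (G1) with $\mathbf q=(q)$, where $q$ is even and not a half-integer. By Step 3, $\gamma(\mathbf s)\mapsto\gamma(\mathbf s,y)$ extends to a linear map $\mu_y$ on $\mathcal I$.

Let $S=S^\pm(j)$. The two expressions for $S$ confine the rational part of $\mu_yS$ to two different slopes, so it is zero. For any half-integer $q$, at least one of the two expressions produces no parallel pair. So (G1), Step 2 and Lemmas 4 and 5 give
$$(\mu_yS,r(q))=(S,\gamma(q,-y))=\Theta(P(S),P(q)P(-y))=(S*y,r(q)).$$
By Step 3, $\mu_yS=S*y$. This proves the product formula for these lists.

**Step 5: all other lists.** These have no component of half-integer slope. So for $S=S^\pm(j)$, (G1) gives
$$(\gamma(\mathbf s,y),S)=(\gamma(\mathbf s),S*(-y))=\Theta\big(P(\gamma(\mathbf s))P(y),P(S)\big).$$
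Lemmas 4(2) and 5(2) now give $P(\gamma(\mathbf s,y))=P(\gamma(\mathbf s))P(y)$.

### 4.4 Case II

Take $0\le y<1$, so that $P(y)=p_0+p_1U$. For a large integer $j$, Proposition 7 and (9) give
$$\gamma(\tfrac13,E(j))=t^a\,r(E(j+1))+C\,S(1),\qquad C(1)=j.$$
Put
$$Z_j=C^{-1}\big(\gamma(\tfrac13,E(j),y)-t^a\gamma(E(j+1),y)\big).$$
By the same results, $Z_j$ is a combination of $S(1)$, $S(2)$ and the rational curve of slope $e(y)+E(j+1+y')$. By (G1),
$$(Z_j,\gamma(\mathbf s))=(S(1),\gamma(\mathbf s,-y))\tag{12}$$
for all odd lists $\mathbf s$ of one type and of matching label. Changing the parity of $j$ gives the other type.

Taking lists with one entry shows that $Z_j-Z_{j+2}$ pairs trivially with a dense set of rational curves. Its four possible constituents have distinct slopes, so it vanishes by specialisation. Hence $Z_j$ has no rational part.

Taking $\mathbf s=(l)$ and using (G2), we get
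$$(Z_j,r(l))=(S(1),r(l-y))=\Theta(P(S(1))P(y),P(l))=(p_0S(1)+p_1S(2),r(l))$$
for all $l$ of one parity. By specialisation, $Z_j=p_0S(1)+p_1S(2)$.

So (12) says, for every $\mathbf s$, that
$$\Theta\big(P(S(1)),P(\gamma(\mathbf s))P(-y)\big)=\Theta\big(P(S(1)),P(\gamma(\mathbf s,-y))\big).$$
Adding integers to $\frac13$ and to $y$ gives the same identity for every $S(i)$ and every odd $y$. Lemma 5(2) gives the product formula. This completes the proof of Proposition 8. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Draw each $Q_{s_i}$ as an alternating tangle, and use the Kauffman state complex [OS1] with the marked edge on the bottom region. There are $|\beta_i|\prod_{j\ne i}\alpha_j$ states in which the marker of the top region lies in $Q_{s_i}$. By the local grading formula, their $\delta$-grading is a constant minus $\frac12\operatorname{sgn}s_i$.

So there are two diagonals, with $\delta_-=\delta_++1$, and
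$$H_+(1)-H_-(1)=\alpha_1\cdots\alpha_n\sum s_i\ne0.\tag{13}$$
The number $-\sigma/2$ lies between the extreme $\delta$-gradings of the states [DL], and $\Delta_K(-1)$ has sign $(-1)^{\sigma/2}$. Hence $\delta_\eta=-\sigma/2$. The identity for $H_+-H_-$ is the Euler characteristic.

Let $\gamma^\pm$ be the parts of $\gamma_0(\mathbf s)$ of positive and negative slope. By (F2) and §4.1,
$$V(H_++H_-)=(\gamma^+,r(0))+(\gamma^-,r(0)).$$
By (F3) and §4.1, each summand lies in a single $\delta$-grading, and the two gradings are different. By (A1), the difference of their ranks is twice (13). So $VH_\pm=(\gamma^\pm,r(0))$.

Let $\Theta^{-\varepsilon}(A)$ be the part of $\Theta(A,1)$ coming from the powers $u^{2j}$ with $\varepsilon j<0$. We evaluate it on the components of $\gamma_w(\mathbf s^{(w)})$ for $w\le L$.

* Let $S$ be a short special curve, or a pair of them in Case II, of slope $j$. Its segments have $|k-j|\le1$. By Lemma 4, $\Theta^{-\varepsilon}(P(S))$ equals $(S,r(0))$ if $\varepsilon j<0$, and vanishes otherwise.
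* For $w<L$, every other component has the form $Ex$, and $\Theta^{-\varepsilon}(P(Ex))=0$. Expansion preserves the sign of the slope, and $(Ex,r(0))=(x,r(0))$ by Lemma 4.
* For $w=L$, every other component has slope of sign $\varepsilon$. Its segments have $\varepsilon k\ge0$, so $\Theta^{-\varepsilon}$ vanishes on it.

Summing over the levels gives
$$VH_{-\varepsilon}=\sum_{w=0}^L\Theta^{-\varepsilon}\big(P(\gamma_w(\mathbf s^{(w)}))\big).$$
Proposition 8 and $W=V^2$ give the stated formula. ∎

**Proof of Corollary 2.** At $t=1$ we have $P(s)=p(s)(U)$. The dimension formula follows from Theorem 1 and (13).

In particular $H_{-\varepsilon}(1)$ is divisible by $4$. The total dimension is odd, so $H_\varepsilon\ne0$. Thus $K$ is thin exactly when $H_{-\varepsilon}=0$.

Take $\varepsilon=+$; the other case is its mirror. The polynomial $\prod_ip(s_i^{(w)})$ has positive coefficients exactly in the degrees from $\sum\lfloor s_i^{(w)}\rfloor$ to $\sum\lceil s_i^{(w)}\rceil$. For $w\le L$ the upper limit is nonnegative. So a negative even power of $u$ occurs exactly when the lower limit is at most $-2$. ∎
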